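\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{nonum}{Theorem}
\newtheorem*{thmInv}{Theorem \ref{thm.inv}}
\newtheorem*{thmMain}{Theorem \ref{thm.main}}
\newtheorem*{thmOne}{Theorem \ref{thm.one}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bl}[1]{\mathbf{#1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Cycle Types in Rauzy Classes]{Self-Inverses and Other Cycle Types in Rauzy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Fickenscher proved that every Rauzy Class contains a self-inverse permutation. We study which conjugacy classes of the symmetric group meet a given Rauzy Class. For self-inverses we give the complete answer in every Rauzy Class. We then consider a non-hyperelliptic class of genus $g$ with $n$ singularities, none removable. We show that it contains every cycle type with at most $\max(g/C,\,g-Cn)$ cycles, where $C$ is an absolute constant. Outside one stratum in each genus, some type with $g+1$ cycles is missing. When $n=1$ and $g\geq120$, the types that occur are exactly those with at most $g$ cycles.
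\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Rauzy induction \cite{R} divides the irreducible permutations on $d$ letters into \term{Rauzy Classes}. These were classified by Kontsevich and Zorich \cite{KZ} and Boissy \cite{B} in terms of suspended surfaces, and their sizes were computed by Delecroix \cite{D}. We recall the classification in Section \ref{sec.classify}.

The inductive moves do not preserve cycle type, and the invariants in the classification say little about it. Nevertheless, Fickenscher \cite{F} proved that every Rauzy Class contains a permutation equal to its inverse. In a class of genus $g$, his permutation has exactly $g$ transpositions, and he showed that no self-inverse has fewer. Two questions follow.
\begin{enumerate}
\item Which cycle types do the self-inverses of a Rauzy Class have?
\item Which other cycle types does a Rauzy Class contain?
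\end{enumerate}
We answer the first in Section \ref{sec.inv}.

\begin{thmInv}
Let $\RRR$ be any Rauzy Class, of genus $g$. Let $P$ be the largest number of disjoint pairs of unmarked singularities of equal degree. Then $\RRR$ contains a self-inverse with $t$ transpositions if and only if $g\leq t\leq g+P$.
\end{thmInv}

Our main result concerns the second question and is proved in Section \ref{sec.main}.

\begin{thmMain}
There is an absolute constant $C$ with the following property. Let $\RRR$ be a non-hyperelliptic Rauzy Class on $d$ letters, of genus $g$, with $n$ singularities, none removable. If
$$k\leq g/C\qquad\text{or}\qquad k\leq g-Cn,$$
then every partition of $d$ into $k$ parts is the cycle type of an element of $\RRR$.
\end{thmMain}

The conclusion fails for $k=g+1$ whenever the signature is not $(g-1,g-1)$, and it fails for $k=g+2$ with that signature (Proposition \ref{prop.upper}). So the range has the right order of magnitude in every class. It is asymptotically optimal when $n=o(g)$, and hence for almost all classes (Corollary \ref{cor.most}). For one singularity, Section \ref{sec.one} closes the remaining gap.

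\begin{thmOne}
Let $\RRR$ be a non-hyperelliptic Rauzy Class with one singularity and genus $g\geq120$. A partition of $2g$ is the cycle type of an element of $\RRR$ if and only if it has at most $g$ parts.
\end{thmOne}

We expect that in large genus Theorem \ref{thm.main} holds for all $k\leq g$. We have not proved this for $n>1$, and we make no attempt to optimize $C$.

Apart from \cite{F}, the closest earlier result is due to Jeffreys \cite{J}. In every non-hyperelliptic component he constructs a square-tiled surface with one horizontal cylinder, one vertical cylinder and the least possible number of squares. By Lemma \ref{lem.cyl} below, this gives the case $k=1$ in every genus. Commutators of two long cycles are also studied in \cite{BBW}. In the other direction, a permutation of genus $g$ has at most $d-g$ cycles. This follows from the isotropy theorem of \cite{F}; see also Ferenczi and Zamboni \cite{FZ}.

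As in \cite{Z}, \cite{F} and \cite{J}, we assemble permutations from blocks and identify their classes by invariants. Our concatenation is that of Jeffreys, and four of our blocks are taken from his examples or are shears of them. What allows us to prescribe many cycles at once is an operation that merges three cycles without changing the singularities or the spin.

\subsection{Classification of Rauzy Classes}\label{sec.classify}

The \term{signature} $(\ell_1,\dots,\ell_n)$ of an irreducible permutation $\pi$ of $\{1,\dots,d\}$ lists the degrees of the singularities of a suspension. Here $\ell_1$ belongs to the \term{marked} singularity, at the left endpoint. Singularities of degree $0$ are \term{removable}. We have $\sum\ell_i=2g-2$ and $d=2g+n-1$.

\begin{nonum}[\cite{KZ}, \cite{B}]
A Rauzy Class is determined by its signature, by whether its component is hyperelliptic and, if all degrees are even, by its spin parity. For $g\geq2$, a hyperelliptic component exists exactly when the nonzero degrees are $(2g-2)$ or $(g-1,g-1)$. For $g\leq2$ the signature determines the class, and for $g=3$ the even components are the hyperelliptic ones.
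\end{nonum}

We call $\pi$ \term{standard} if $\pi(1)=d$ and $\pi(d)=1$. We use two results from \cite{F}.

\begin{nonum}[\cite{F}]
\begin{enumerate}
\item[(F1)] Every Rauzy Class of genus $g$ contains a self-inverse with exactly $g$ transpositions.
\item[(F2)] A standard permutation without removable singularities lies in a hyperelliptic class if and only if it is the reversal $x\mapsto d+1-x$.
\end{enumerate}
\end{nonum}

A word such as $213$ lists the values of a permutation, parentheses denote cycles, and $\oplus$ is the direct sum.

\subsection{Patterns and Their Surfaces}

\begin{defn}
A \term{pattern} is a permutation $\rho$ of $\ZZ/N\ZZ=\{1,\dots,N\}$, up to rotation of the labels. Its cycles are its \term{parts}. Its \term{vertices} are the cycles of the commutator
\begin{equation}\label{eq.sigma}
\sigma(x)=\rho^{-1}(\rho(x)+1)-1,
\end{equation}
and the \term{size} of a vertex is its length.
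\end{defn}

Glue $N$ unit squares so that $x+1$ is to the right of $x$ and $\rho(x)$ is above $x$. In the resulting surface, a vertex of size $q$ is a singularity of degree $q-1$. It is the top right corner of the squares it contains. Since $\sigma$ is even, the number of vertices of even size is even. The patterns $\rho+t$ are shears of $\rho$, so they lie in the same component.

The \term{edge} $x$ is the right side of square $x$. Its top end is the vertex containing $x$, and its bottom end is the vertex containing $\rho^{-1}(x)$. It is a \term{loop} if these agree. A part \term{touches} the top left corners of its squares.

If we adjoin a fixed letter $0$ to an irreducible $\pi$, then \eqref{eq.sigma} becomes Veech's permutation of $\{0,\dots,d\}$ \cite{V}. Its cycles are the singularities of $\pi$, and the marked one contains $0$. A singularity of degree $\ell$ has $\ell+1$ elements other than $0$ and $d$.

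To pass from patterns to Rauzy Classes, we use Zorich's one-cylinder representatives \cite{Z}.

\begin{lem}\label{lem.cyl}
Suppose that a part of $\rho$ touches a vertex $V$. Then there is an irreducible $\pi$ on $N+1$ letters, in the component of $\rho$ and with marked singularity $V$, whose cycle type is that of $\rho$ with this part lengthened by one. If $\rho$ has no vertex of size $1$ and has a part of length at least $3$, then the class of $\pi$ is not hyperelliptic.
\end{lem}

\begin{proof}
Rotate so that square $1$ lies in the part and has top left corner $V$. Let $\pi(N+1)=1$ and $\pi(\rho^{-1}(1))=N+1$, and let $\pi=\rho$ elsewhere. This is irreducible and has the stated cycle type. Form its polygon with the sides $1,\dots,N$ horizontal and the side $N+1$ descending. This parallelogram gives a shear of the surface of $\rho$, with $V$ at the left endpoint. Tilting the horizontal sides slightly upward gives a suspension.

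One of the two Rauzy moves rotates the last $N$ entries of the bottom row of $\pi$, and repeating it leads to a standard permutation. If this is the reversal, then $\rho(x)=a-x$ for some $a$, so $\rho$ is an involution. Now apply (F2).
\end{proof}

Given edges of two patterns $\rho$ and $\rho'$, rotate each so that its edge is last and form $\rho\oplus\rho'$. We call this \term{inserting} $\rho'$ into $\rho$. The surfaces are slit along the two edges and reglued crosswise. The edge of $\rho'$ will never be a loop. So the top ends merge, the bottom ends merge, and sizes add. If the edge of $\rho$ is a loop, all its ends and those of the edge of $\rho'$ become one vertex. The two new edges join the merged vertices.

\subsection{Calculation of Spin Parity}

Let $\Phi\in\ZZ/2\ZZ$ denote spin parity. For a set $S$ of letters, let $\inv(S)$ be the number of inversions of $\pi$ within $S$, and put
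$$Z_j(\pi)=\sum_{|S|\equiv j\bmod 2}(-1)^{\inv(S)},\qquad j\in\{0,1\}.$$
Suppose all degrees are even. The loops associated with the letters span homology, and the quadratic form of the spin structure takes the value $|S|+\inv(S)$ on the sum over $S$ (see \cite{Z}, \cite{F}). The parity $\Phi$ is the Arf invariant of this form. Hence $Z_0(\pi)-Z_1(\pi)$ is nonzero and has sign $(-1)^\Phi$; compare \cite{DS}.

In Lemma \ref{lem.cyl} the letter $N+1$ is inverted with every other letter, so $Z_0(\pi)-Z_1(\pi)=-2Z_1(\rho-1)$. Therefore, if all vertices of $\rho$ have odd size, then for every rotation and every $t$,
\begin{equation}\label{eq.sign}
\operatorname{sign}Z_1(\rho+t)=(-1)^{\Phi(\rho)+1}.
\end{equation}

To \term{inflate} a letter $x$ of $\pi$ by a permutation $\beta$ is to replace the position $x$ and the value $\pi(x)$ by intervals, mapped to each other by $\beta$. The result $\pi'$ satisfies
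\begin{equation}\label{eq.inflate}
Z_j(\pi')=u_jZ_0(\beta)+v_jZ_1(\beta),
\end{equation}
where $u_j$ and $v_j$ are the contributions to $Z_j(\pi)$ of the sets omitting and containing $x$. We record that
\begin{equation}\label{eq.four}
(Z_0,Z_1)(2143)=(4,0),\qquad (Z_0,Z_1)(4321)=(-4,0).
\end{equation}

\section{Self-Inverses of a Rauzy Class}\label{sec.inv}

\begin{thm}\label{thm.inv}
Let $\RRR$ be any Rauzy Class, of genus $g$. Let $P$ be the largest number of disjoint pairs of unmarked singularities of equal degree. Then $\RRR$ contains a self-inverse with $t$ transpositions if and only if $g\leq t\leq g+P$.
\end{thm}

\begin{proof}
Let $\pi\in\RRR$ be self-inverse with $f=d-2t$ fixed letters. Let $\alpha$ be $\pi$ with $0$ adjoined, and let $\alpha'(x)=\alpha(x+1)-1$. These are involutions and $\sigma=\alpha'\alpha$. Each orbit of $\langle\alpha,\alpha'\rangle$ is a path or a closed circuit. A path is a single cycle of $\sigma$. Its two ends are fixed points of $\alpha$ or $\alpha'$, so there are $f+1$ paths. A circuit splits into two cycles of $\sigma$ of equal length. It avoids $0$ and $d$, which are fixed by $\alpha$ and $\alpha'$ respectively. So if there are $r$ circuits, then $r\leq P$ and $n=f+1+2r$. This gives $t=g+r$.

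For the converse, we describe how to add a pair of unmarked singularities of degree $\ell$ to a self-inverse. Choose a transposition $(a\ b)$ with $a<b$, and inflate both letters by $12$. This gives transpositions $(a\ b)$ and $(a'\ b')$ and creates two removable singularities, which are the ends of the edge between $a$ and $a'$. If $\ell>0$, insert at this edge one of the following permutations $\beta$ on $2\ell$ letters:
$$21\oplus\dots\oplus21,\qquad 4321\oplus21\oplus\dots\oplus21,\qquad\text{the reversal}.$$
As a pattern, each has two vertices of size $\ell$ joined by its last edge. So the two new singularities get degree $\ell$. The result is irreducible and self-inverse, and $t-g$ has increased by one. If all degrees are even and $\ell\geq2$, then the first two choices have opposite spin, by \eqref{eq.inflate} and \eqref{eq.four}.

Now delete $r\leq P$ pairs from the signature of $\RRR$, take a self-inverse with the remaining signature from (F1), and restore the pairs. We restore the pairs of degree $0$ last, and they do not change the component. If all deleted pairs have degree $0$, we simply start in the component of $\RRR$. Suppose some deleted pair has degree $\ell>0$. If $\RRR$ has a further singularity of positive degree, then there is no hyperelliptic component, and we can choose the spin as above.

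Otherwise, start with the permutation of genus $1$ that only exchanges its first and last letters. Let $F$ be the word of its fixed letters, and let $B$ and $\bar B$ be the two rows of $\beta$. After the pair is added, two Rauzy moves give
$$\left\{\begin{matrix}a&B&a'&F&b&b'\\ b&\bar B&b'&F&a&a'\end{matrix}\right\}\longrightarrow
\left\{\begin{matrix}a&B&a'&b'&F&b\\ b&a'&\bar B&b'&F&a\end{matrix}\right\}.$$
Deleting $b'$ and $F$ only forgets the removable singularities. By (F2), the class is hyperelliptic exactly when $\beta$ is the reversal. So the choices of $\beta$ reach every component.
\end{proof}

\section{Cycle Types of a Rauzy Class}\label{sec.main}

\begin{thm}[Main Result]\label{thm.main}
There is an absolute constant $C$ with the following property. Let $\RRR$ be a non-hyperelliptic Rauzy Class on $d$ letters, of genus $g$, with $n$ singularities, none removable. If $k\leq g/C$ or $k\leq g-Cn$, then every partition $\mu$ of $d$ into $k$ parts is the cycle type of an element of $\RRR$.
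\end{thm}

A \term{model} for $(\RRR,\mu)$ is a pattern with vertex sizes $\ell_i+1$ whose parts are those of $\mu$, except that one part is shortened by one and touches a vertex of size $\ell_1+1$. We also require a part of length at least $3$; this is automatic when $k<g$. By Lemma \ref{lem.cyl} and the classification, it suffices to find a model, and to find one of each spin if all degrees are even. We do so in Propositions \ref{prop.few} and \ref{prop.many}.

\subsection{An Upper Bound}

\begin{prop}\label{prop.upper}
An element of a Rauzy Class $\RRR$ has at most $d-g=g+n-1$ cycles. If $\RRR$ has no removable singularities and its signature is not $(g-1,g-1)$, then it contains no permutation of cycle type $(d-g,1^g)$.
\end{prop}

\begin{proof}
Let $\pi\in\RRR$ have $k$ cycles, and define $\alpha$ and $\alpha'$ as in Section \ref{sec.inv}, so that $\sigma=\alpha'^{-1}\alpha$. By the Riemann--Hurwitz formula, $\alpha$, $\alpha'$ and $\sigma$ together have at most $|O|+2$ cycles on each orbit $O$ of $\langle\alpha,\alpha'\rangle$. If there are $r$ orbits, then $2(k+1)+n\leq d+1+2r$. Thus $k\leq g+r-1$, and clearly $r\leq n$.

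For the type $(d-g,1^g)$ we get $r\geq2$. As $\sigma$ has no fixed point, each orbit contains the long cycle of $\alpha$ or of $\alpha'$. So these two cycles are the orbits, and they are also the cycles of $\sigma$. One contains $d$ and the other contains $0$. Hence there are two singularities, of equal degree.
\end{proof}

\subsection{Operations on Patterns}

\begin{defn}
An edge $x$ is a \term{port} of the part containing $x$ if $\rho(x)=x+1$. A pattern is \term{ported} if every part of length at least $2$ has a port. An edge is \term{spare} if every such part has a port other than this edge.
\end{defn}

A part touches both ends of each of its ports. Insertion along spare edges produces a ported pattern, and the two new edges are not ports. We need two more operations.

Let $x$ and $x'$ be ports of $\rho$ and $\rho'$. Rotating them to the first position, write $\rho-1=1\oplus\tau$ and $\rho'-1=1\oplus\tau'$. The \term{splice} is the pattern $\rho''$ with
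$$\rho''-1=1\oplus\tau'\oplus\tau.$$
Equivalently, we inflate the letter $x$ of $\rho$ by $\beta=\rho'-1$. The parts of $x$ and $x'$, of lengths $m$ and $m'$, become one part of length $m+m'-1$. By \eqref{eq.sigma}, the top end of $x$ and the bottom end of $x'$, of sizes $q$ and $q'$, become one vertex of size $q+q'-1$. The ports $x$ and $x'$ become one port, and all other parts, vertices and ports persist. By exchanging $\tau$ and $\tau'$, we may use the other two ends instead. Since $\beta$ fixes its first letter, $Z_0(\beta)=Z_1(\beta)$. So, when all sizes are odd, \eqref{eq.sign} and \eqref{eq.inflate} give
\begin{equation}\label{eq.splice}
\Phi(\rho'')=\Phi(\rho)+\Phi(\rho')+1.
\end{equation}
Three special cases will be used.
\begin{itemize}
\item Splicing with $213$ \term{adds a leaf}. The part grows by $1$, an end of the port grows by $2$, and there is a new part of length $1$.
\item Splicing with $21$ \term{doubles} the port. The part grows by $1$, and there is a new vertex of size $1$. Two ports of the part join it to the old ends.
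\item Doubling a port and then splicing with $\rho'$ at the new vertex \term{concatenates} $\rho$ and $\rho'$. The lengths of the two parts add, and all vertices keep their sizes.
\end{itemize}

\begin{lem}[Merging]\label{lem.merge}
In a ported pattern, any three parts of length at least $2$ can be merged into one, so that the pattern remains ported and its vertex sizes and spin are unchanged.
\end{lem}

\begin{proof}
Let $x_1<x_2<x_3$ be ports of the three parts, with $x_1=1$. Write $c(x)=x+1$, $\tau=c^{-1}\rho$ and $z=(x_1\ x_2\ x_3)$. Replace $(c,\rho)$ by $(cz,\rho z)$. The permutation $\rho z$ merges the three parts. The permutation $cz$ is again a single cycle: if the old cyclic order is $x_1Ux_2Vx_3W$, the new one is $x_1Vx_3Ux_2W$. Since $z$ commutes with $\tau$, both $\tau$ and its fixed points, the ports, are unchanged. Also $\sigma=c^{-1}\tau^{-1}c\tau$ becomes $z^{-1}\sigma z$.

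Now $Z_1(\tau)$ is the sum of $(-1)^{\inv(S)}$ over all $S$ omitting $x_1$. Summing over the membership of $x_2$ and $x_3$ leaves only the sets $S\subseteq U\cup V\cup W$ with
$$|S\cap U|\equiv|\tau S\cap U|,\qquad |S\cap V|\equiv|\tau S\cap V|\pmod 2,$$
each with weight $4$. Modulo $2$, exchanging $U$ and $V$ changes $\inv(S)$ by $|S\cap U||S\cap V|+|\tau S\cap U||\tau S\cap V|$. This is even, so $Z_1(\tau)$ is unchanged.
\end{proof}

Under insertion, splicing and merging, a part that touches a vertex continues to do so, where merged objects are identified. For merging, this holds because the top left corner of square $y$ is the vertex of $c^{-1}(y)$, which becomes the vertex of $z^{-1}c^{-1}(y)$.

To \term{cut} a part of a partition is to replace it by three parts, each at least $2$, with the same sum. Lemma \ref{lem.merge} allows us to undo cuts.

\subsection{Blocks}

The blocks we need are listed in Figure \ref{fig.blocks}. All are ported, and each row can be checked from \eqref{eq.sigma}. The last four come from examples in \cite{J}.

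\begin{figure}[ht]
\small
$$\begin{array}{|c|l|l|l|}\hline
&\rho&\sigma&\text{edges}\\ \hline
\bl K_4&(1\,2\,4\,3)&(1\,3\,4)(2)&4\\
\bl K_{3,3}&(1\,2\,5)(3\,4\,6)&(1\,5\,6\,2\,3)(4)&6\\ \hline
\bl S_5&(1\,2\,4\,5\,3)&(1\,4\,2\,3\,5)&5,2\\
\bl S_{3,4}&(1\,2\,5)(3\,4\,6\,7)&(1\,6\,4\,5\,7\,2\,3)&2,6\\
\bl S_{3,6}&(1\,2\,7)(3\,4\,6\,5\,8\,9)&(1\,8\,6\,3\,5\,7\,9\,2\,4)&2,5\\
\bl S_{3,3,3}&(1\,2\,8)(3\,4\,7)(5\,6\,9)&(1\,6\,7\,2\,5\,3\,8\,9\,4)&2,6\\ \hline
\bl T&(1\,2\,6)(3\,4\,11)(5\,9\,10)(7\,8\,12)&(1\,10)(2\,11)(3\,9)(4\,7)(5\,8)(6\,12)&2,4,12\\
\bl J&(1\,2\,6\,7\,5\,8\,3)(4)&(1\,7)(2\,5)(3\,8)(4\,6)&7,8\\
\bl X&(1\,2\,6\,7\,3\,5\,4)&(1\,6\,3)(2\,5)(4\,7)&4\\
\bl H&(1\ 2\ 8\ 10\ 12\ 4\ 5\ 11\ 9\ 6\ 7\ 3)&(1\,6)(2\,10)(3\,12)(4\,8)(5\,9)(7\,11)&2,3,5\\
\bl E&(1\ 2\ 5\ 12\ 8\ 7\ 10\ 9\ 11\ 6\ 3\ 4)&(1\,5\,3)(2\,10\,6)(4\,12\,9)(7\,8\,11)&2,11\\ \hline
\end{array}$$
\caption{The blocks. All listed edges are spare.}\label{fig.blocks}
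\end{figure}

\begin{defn}
A \term{filler} is a ported pattern with two vertices, of sizes $w-1$ and $1$, together with a spare edge joining them. The even number $w$ is its \term{weight}. Fillers other than $21$ are also required to have a loop that is not a port.
\end{defn}

A filler is always inserted along its given edge. At a loop, it adds $w$ to the vertex. At any other edge, it adds $w-1$ to one end and $1$ to the other. We may choose which end receives which, because a half-turn of the filler preserves parts and ports and exchanges top and bottom.

\begin{lem}\label{lem.fillers}
There is a filler whose only part has any given even length, and a filler whose two parts have any given odd lengths $m,m'\geq3$. Any number of leaves may be added to each of these parts.
\end{lem}

\begin{proof}
The patterns $21$, $\bl K_4$ and $\bl K_{3,3}$ are fillers. For $(3,5)$, double a port of the part of length $4$ in $\bl S_{3,4}$. For $(5,5)$, do the same in the pattern obtained by inserting $\bl K_4$ into $\bl S_5$. Splicing with $\bl S_5$ at the larger vertex lengthens a chosen part by $4$, and leaves are added at that vertex as well.
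\end{proof}

For a loop $x$ at a vertex of odd size, let $\delta(x)$ be the least $\delta\geq0$ with $\sigma^\delta(x)=\rho^{-1}(x)$. The angle on the left side of the loop is $(2\delta(x)+1)\pi$. The \term{parity} of the loop is that of $\delta(x)$. For each block $\bl S$, the first listed edge is even and the second is odd. The next lemma is a variant of the formula of \cite{KZ} for bubbling a handle.

\begin{lem}\label{lem.loop}
Insert a filler $F$ at an edge $x$ of a pattern $\rho$ with one vertex. The result has spin $\Phi(\rho)+\Phi(F)+\delta(x)+1$. The loops of $F$ keep their parities, and one of the new edges has the parity of $x$.
\end{lem}

\begin{proof}
Recall that $\Phi=\sum(\ind a_i+1)(\ind b_i+1)$ over a symplectic basis of smooth simple curves, where $\ind$ is the turning number. The loop $x$ has nonzero period, so it does not separate. Let $a_1$ be a push-off of $x$; then $\ind a_1\equiv\delta(x)$. Complete it to a basis in which $b_1$ crosses $x$ once and the other curves miss $x$. Choose a basis for $F$ missing the slit. After insertion these curves form a symplectic basis, once $b_1$ is extended by an arc around one end of the slit in $F$. That end has odd size, so $\ind b_1$ changes parity. This proves the formula.

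The larger vertex of $F$ receives an even multiple of $2\pi$ at a single place, so its loops keep their parities. The new edge whose left side comes from $\rho$ keeps the angle on that side.
\end{proof}

\subsection{Patterns with One Vertex}

For a partition $\lambda$ of $N$ into $k$ parts, $y$ of them equal to $1$, put $s(\lambda)=N/2-k$. A cut lowers $s$ by $2$, and
\begin{equation}\label{eq.cap}
\sum_{m\in\lambda,\ m\geq2}(m-2)=y+2s(\lambda).
\end{equation}

\begin{lem}\label{lem.base}
Let $\lambda$ be a partition of an odd number, with $s(\lambda)>16$. Then there are ported patterns of both spins with one vertex and with parts $\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq.cap}, we may delete each part $1$ while shortening some part of length at least $3$ by one. This preserves $s$ and is reversed by adding a leaf. By \eqref{eq.splice}, we may therefore assume $y=0$. If some part $m$ is at least $11$, cut it into $(m-8,4,4)$; by Lemma \ref{lem.merge} it suffices to treat the new partition. If there is no such part, \eqref{eq.cap} shows that at least five parts exceed $2$.

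The number of odd parts is odd. If one is congruent to $1$ modulo $4$, set it aside. If not, set aside an odd part and an even part larger than $2$, or, failing that, three odd parts. The parts set aside come from those of a block $\bl S$ by adding multiples of $4$, which we do at the end by splicing with $\bl S_5$. The other parts can be grouped into fillers, and at least one of these is not $21$.

Start from the block $\bl S$, which has spare loops of both parities. Insert all but one of the fillers other than $21$. Each time, use a spare loop whose parity is opposite to that of a non-port loop of the filler. By Lemma \ref{lem.loop}, there are still spare loops of both parities. Inserting the last such filler at one or the other gives both spins. Finally, insert the copies of $21$ successively at a non-port loop of this last filler. Its parity is the same in both patterns, so their spins remain opposite.
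\end{proof}

\subsection{Classes with Few Singularities}

\begin{prop}\label{prop.few}
There is an absolute constant $C_1$ such that the conclusion of Theorem \ref{thm.main} holds whenever $k\leq g-C_1n$.
\end{prop}

\begin{proof}
We take $C_1$ large; the implied constants below do not depend on it. Note that $s(\mu)\geq C_1n$ and that the required vertex sizes $q_1\geq\dots\geq q_n$ have average at least $2C_1$. We grow the vertices from one another along a tree whose root is the first vertex.

\emph{The tree.} If the marked vertex is not the root, make it a child of the root. Group the remaining non-root vertices into consecutive pairs, and make any leftover vertex a child of the root too. Allow vertex $i$ at most $q_i/2400$ pairs of children, and give each pair in turn to the first vertex with room. The first $t$ vertices have average size at least $2C_1$, so they have room for $t$ pairs. Hence each vertex precedes its children.

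\emph{Hosts.} Up to $n$ times, cut a part $m\geq10$ of $\mu$ into $(m-8,4,4)$. Afterwards, either there are $2n$ parts equal to $4$, or all parts are at most $9$. In both cases, by \eqref{eq.cap}, there are $2n$ parts of a common length $m_0\in[3,9]$. For each non-root vertex, set one of these aside as its \term{host}, and shorten it by one. This will be undone by doubling a port.

We also choose the shortened part of the model. If the marked vertex is the root, shorten another part $m_0$ and reserve it for the root. Otherwise, if $m_0\geq4$, shorten the host of the marked vertex once more. If $m_0=3$, shorten another part $3$ instead, and reserve the resulting filler $21$ for the marked vertex.

Let $\lambda$ denote the parts not yet used or set aside. As long as $s(\lambda)\geq10$, we can extract from $\lambda$ a \term{small filler}, meaning one of weight between $4$ and $14$, while lowering $s$ by at most $5$. Indeed, if there is a part $m\geq8$, cut it into $(m-6,2,4)$ and take the $4$. Otherwise \eqref{eq.cap} provides a part $4$ or $6$, or two parts in $\{3,5,7\}$.

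\emph{Building a vertex.} We select the fillers of the non-root vertices in order of increasing size. A vertex $V$, of required size $q$, is created by doubling a port of its host, which will be a loop at the parent of $V$. This gives a spare edge from $V$ to the parent. Insert there the reserved $21$, if $V$ has one. If $q\leq40$, go to the last step below.

If $q>40$, insert on this edge a small filler with its larger vertex at $V$. Now $V$ has a spare loop. The two hosts of each pair of children of $V$ have equal lengths, so they form one or two fillers. Insert these at the loop, and attach the children to them. Let $D$ denote the amount by which $V$ falls short of size $q$. While $D\geq40$, insert further fillers at a spare loop of $V$, using the first rule that applies.
\begin{enumerate}
\item[(a)] If $\lambda$ has a part $2$, use $21$.
\item[(b)] If $\lambda$ has $y\geq10$ parts $1$, choose a part $m\geq3$ and let $t=\min(m-2,\,y,\,\lfloor D/2\rfloor-1)$. If $t=m-2$, use $21$ with $t$ leaves, which has parts $(m,1^t)$. Otherwise cut $m$ into $(t-1,2,m-t-1)$ and use $21$ with $t-3$ leaves.
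\item[(c)] Use a small filler.
\end{enumerate}
The last step completes $V$ with at most $39$ small fillers on an edge to the parent, each adding $1$ to $V$.

Counting its host, $V$ contributes less than $600$ to its parent. So the children of a non-root vertex fill at most half of it, and we never exceed the required size. The children of the root fill at most $q_1/2+1200$.

\emph{The parts do not run out.} We claim that $s(\lambda)\geq C_1j/10$ while $V$ is built, where $j\geq1$ vertices come after $V$, including the root. Initially $s(\lambda)\geq(C_1-O(1))n$. The fillers in (a) and (b) do not change $s$. The cut in (b) occurs at most once for $V$, since afterwards $y\leq3$ or $D\leq7$. So, apart from rule (c), building $V$ lowers $s$ by $O(1)$.

The $j$ later vertices are the largest ones, and they are at most half filled, up to $O(1)$. Hence the sum $|\lambda|$ is at least $(C_1-O(1))j$. Whenever (c) is used, all but nine parts of $\lambda$ are at least $3$, and so
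$$s(\lambda)\geq|\lambda|/6-O(1)\geq(C_1/6-O(1))j.$$
The claim follows by induction on the vertices.

\emph{The root.} Let $\lambda_0$ consist of what remains of $\lambda$, the hosts of the children of the root, and any part reserved for the root. All other squares of the model belong to fillers, which have even weight, or come from the $n-1$ doublings. There are $2g-2+n$ squares in all, so $|\lambda_0|$ is odd. Also $s(\lambda_0)>16$. Take a pattern with parts $\lambda_0$ from Lemma \ref{lem.base}, attach the children of the root, and undo all cuts by Lemma \ref{lem.merge}.

The non-root vertices have the required sizes, and hence so does the root. A host touches its vertex, and an inserted $21$ touches both ends of its edge. So we have a model. Attaching a child of the root, with its descendants, is a splice with a pattern that does not depend on the choice in Lemma \ref{lem.base}. If all $q_i$ are odd, all but one of the vertices of that pattern have odd size, and therefore all do. By \eqref{eq.splice} and Lemma \ref{lem.merge}, we obtain both spins.
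\end{proof}

\subsection{Classes with Many Singularities}

For $p\geq2$, the \term{ring} $\bl R_p$ is the direct sum of $p$ copies of $21$. It has two vertices of size $p$. In $\bl T$, $\bl J$, $\bl X$ and $\bl H$, the listed edges form a perfect matching of the vertices of size $2$. Inserting $p-2$ copies of $21$ at each listed edge raises these vertices to size $p$. We call the results $\bl T_p$, $\bl J_p$, $\bl X_p$ and $\bl H_p$. For odd $p$, we obtain $\bl E_p$ from $\bl E$ in the same way, using $p-3$ copies.

\begin{lem}\label{lem.E}
For odd $p$, the block $\bl E_p$ has even spin, while a concatenation of two rings $\bl R_p$ has odd spin.
\end{lem}

\begin{proof}
Let $\tau=\bl E-1$, which has values $1,4,3,12,11,2,9,6,10,8,5,7$. Write $Z_1(\tau)$ as a sum over the indicators $y_2,\dots,y_{12}$ of the letters. Summing over $y_2,\dots,y_6$ gives the factor $8(-1)^{y_7+\dots+y_{12}}$. Summing over $y_8$ and $y_9$ gives a factor $4$ and forces $y_7+y_{11}\equiv y_{10}+y_{11}+y_{12}\equiv1$. The four remaining terms are negative, so $Z_1(\tau)=-128$. By \eqref{eq.inflate} and \eqref{eq.four}, inserting $2143$ multiplies $Z_1$ by $4$. So $\bl E_p$ is even and $\bl R_p$ is odd, by \eqref{eq.sign}. Now use \eqref{eq.splice}.
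\end{proof}

\begin{prop}\label{prop.many}
There is an absolute constant $\varepsilon>0$ such that the conclusion of Theorem \ref{thm.main} holds whenever $n\geq g/(2C_1)$ and $k\leq\varepsilon g$.
\end{prop}

\begin{proof}
The degrees sum to $2g-2$, so at least $g/(4C_1)$ of the required vertices have size at most $8C_1+1$. Thus some size $p\leq8C_1+1$ occurs at least $\gamma g$ times, for an absolute constant $\gamma>0$. Shorten the largest part of $\mu$ by one. Call a part \term{long} if its length is at least $100p$, and \term{short} otherwise. If $\varepsilon$ is small, the shortened part is long.

\emph{A queue of blocks.} If $n$ is odd, choose a vertex of odd size $q$. If $q\geq5$, realize it by inserting copies of $21$ into $\bl S_5$. If $q=3$, realize it by $\bl X_p$, which also uses two vertices of size $p$. Group the other vertices into pairs of equal parity, so that all but at most one of those of size $p$ are paired with each other. The vertices in the pairs $(p,p)$ form the \term{supply}.

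Any other pair $(q,q)$ is realized by $\bl R_q$. A pair $q>q'$ is realized by $\bl K_4$, with $q'-1$ copies of $21$ inserted at its listed edge and $(q-q'-2)/2$ copies at its spare loop. Put all these blocks in a queue.

For each short part $m$, add to the queue a block made from the supply, with a designated part of length $m$. For $m=1$ use $\bl J_p$. For $m\geq2$, concatenate rings $\bl R_p$ to one part of $\bl R_p$ or of $\bl T_p$. This uses $O(k)$ vertices of the supply. Every block in the queue has an undesignated part, and all undesignated parts have length between $2$ and $7$.

\emph{The long parts.} We build these one at a time. Blocks are always concatenated, along an undesignated part, to the part under construction. Their other undesignated parts become \term{free}. Begin with a block from the queue, or a ring from the supply, that has a vertex of size $\ell_1+1$. One of its parts touching that vertex starts the shortened part. Each later long part is started from a free part.

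Consider a long part that is not the last. While it is more than $20$ short of its length, merge two free parts into it. If there are fewer than two, concatenate the next block of the queue instead, or a ring from the supply if the queue is empty. The remaining gap is then between $7$ and $20$. Close it exactly by concatenating rings, each adding $2$, and at most one $\bl T_p$, adding $3$. This uses at most $22$ vertices of the supply and leaves a free part.

We check that at least ten vertices always remain in the supply. Until a ring is first drawn because the queue is empty, only $O(k)$ vertices are used, which is less than $\gamma g/2$ for small $\varepsilon$. When such a ring is drawn, there is at most one free part. If $r\geq1$ long parts are not yet started, they need at least $100pr$ squares. So the supply holds at least $100r-4$ vertices. At most $2+22r$ of them are used before the next such drawing or the last part.

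\emph{The last part.} Concatenate to the last long part the rest of the queue, and then rings until exactly ten vertices remain. This is possible because the supply has even cardinality. Realize six of the ten by $\bl H_p$ or by three rings. These choices create $3(p-2)$ and $3(p-1)$ free parts respectively, so we can make the number of free parts even. Realize the other four by two rings or, if $p$ is odd, by $\bl E_p$. Both choices create an even number of free parts. Merge all free parts into the last part, two at a time.

All vertices have been used and all other parts have the right lengths, so the last part does too. We have a model. If all degrees are even, the final choice gives both spins, by Lemmas \ref{lem.merge} and \ref{lem.E} and \eqref{eq.splice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $C=\max(C_1,1/\varepsilon,2)$. Proposition \ref{prop.few} covers $k\leq g-Cn$. It also covers $k\leq g/2$ when $n<g/(2C_1)$. Proposition \ref{prop.many} covers the remaining case.
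\end{proof}

\begin{corollary}\label{cor.most}
Fix $\eta>0$. Among the Rauzy Classes of genus $g$ without removable singularities, the proportion containing every cycle type with at most $(1-\eta)g$ cycles tends to $1$ as $g\to\infty$.
\end{corollary}

\begin{proof}
Each partition of $2g-2$ carries between $1$ and $6g$ classes, and only two classes are hyperelliptic. Subtracting $1$ from each part injects the partitions with $n$ parts into the partitions of $2g-2-n$. By the Hardy--Ramanujan formula, the proportion with $n>\eta g/C$ is therefore $O(e^{-a\sqrt g})$ for some $a>0$. Theorem \ref{thm.main} applies to the others.
\end{proof}

\section{Classes with One Singularity}\label{sec.one}

\begin{thm}\label{thm.one}
Let $\RRR$ be a non-hyperelliptic Rauzy Class with one singularity and genus $g\geq120$. A partition $\mu$ of $2g$ is the cycle type of an element of $\RRR$ if and only if it has at most $g$ parts.
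\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{prop.upper}. Let $\mu$ have $k=g-h$ parts, where $h\geq0$. Shortening a part larger than $1$ gives a partition $\nu$ with $s(\nu)=h-\frac12$. If $h\geq17$, Lemma \ref{lem.base} provides models of both spins. The type $(2^g)$ is given by (F1). So assume $h\leq16$ and $\mu\neq(2^g)$.

\emph{Case 1: at least two parts of $\mu$ exceed $1$.} We first choose $\nu$ so that it has $y\geq1$ parts equal to $1$, an even part $a\leq y+1$, another part larger than $1$, and some part larger than $2$. If $\mu$ has at least three parts $2$, shorten one of them and take $a=2$.

Otherwise let $\mu$ have $y$ parts $1$. By \eqref{eq.cap}, $g-16\leq k\leq 2y+34$, so $y\geq35$. Consider the smallest part larger than $1$. If it is odd, shorten it and call the result $a$. If it is even, call it $a$ and shorten a largest other part. In both cases $\nu$ has another part of length at least $a-1$. So \eqref{eq.cap} gives $2(a-2)\leq y+2h$, and hence $a\leq y+1$.

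Let $B$ be the pattern $213$ with $a-2$ leaves added. It has one vertex and $2a-1$ letters, and its only nontrivial cycle is $(1\ 2\ 4\ \dots\ 2a-2)$. It accounts for the parts $(a,1^{a-1})$ of $\nu$. By \eqref{eq.cap}, the other parts $1$ can be regarded as leaves added to the other parts. The remaining sum is even, so by Lemma \ref{lem.fillers} the rest of $\nu$ is realized by fillers $F_1,\dots,F_r$ with $r\geq1$.

The pattern $B\oplus F_2\oplus\dots\oplus F_r$ has one vertex. In it, $\sigma$ maps $1\mapsto2\mapsto4\mapsto\dots\mapsto2a-2$, so $\delta(1)=a-1$ is odd. The letter $2a-1$ is fixed, so $\delta(2a-1)=0$. By Lemma \ref{lem.loop}, inserting $F_1$ at one or the other of these edges gives models of both spins.

\emph{Case 2: $\mu=(g+h+1,1^{k-1})$.} Here we construct the permutations directly. The irreducible permutations $263154$ and $243651$ have one singularity and cycle type $(4,1,1)$, and both map $1$ to $2$. Their values of $Z_0-Z_1$ are $8$ and $-8$.

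Insert a filler with one part, of length $2h+2$, into the pattern with one square, and add $k-4$ leaves at the top end of one port. Rotate this port to position $1$. The result $\rho$ has one vertex and parts $(g+h-2,1^{k-3})$, and
$$\beta=\rho-1=1\oplus21\oplus21\oplus21\oplus\cdots.$$
Inflate the letter $1$ of each of the two permutations by $\beta$. With the letter $0$ adjoined, this is a splice. So we obtain two irreducible permutations with one singularity and cycle type $\mu$. They have opposite spins by \eqref{eq.inflate}, as $Z_0(\beta)=Z_1(\beta)$.

It remains to see that neither is hyperelliptic. Each fixes $3$, $5$ and $7$, and maps $2\mapsto4\mapsto6\mapsto8$. In a suspension with unit lengths, the cycles correspond to the vertical cylinders. The cylinders of $3$, $5$ and $7$ adjoin the cylinder of the long cycle on both of its sides, and they do so in the same cyclic order.

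A hyperelliptic involution acts by $-1$ on homology. No two vertical cylinders are homologous, since they would separate the surface into two pieces each containing a singularity. So the involution would map each vertical cylinder to itself by a half-turn. The two cyclic orders would then be opposite, a contradiction.
\end{proof}

\end{document}
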